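\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Fb}{\bar F}
\newcommand{\Fi}{\bar F_I}
\newcommand{\Bb}{\bar B}
\newcommand{\Zd}{Z_{\mathrm{dom}}}
\newcommand{\Var}{\mathrm{Var}}

\title{Unbiased Simulation of Level Crossing Probabilities of\\ Heavy-tailed Random Walks at Optimal Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct unbiased estimators of the probability that a heavy-tailed random walk with negative drift ever exceeds a level $b$. For regularly varying increments of index $\alpha$, existing importance sampling algorithms spend $O(b)$ expected time per replication, and for $\alpha<3/2$ they cannot have both finite variance and finite expected running time. We give a state-independent estimator with vanishing relative error and $O(1)$ expected running time for every $\alpha>1$. It needs no smoothness, and only a finite mean for the left tail. A variant has the same error and cost guarantees for lognormal and Weibull tails. For an arbitrary subexponential integrated tail we obtain vanishing relative error at expected cost $O(\Lambda/\log\Lambda)$, where $e^{-\Lambda}$ is the probability being estimated. A matching lower bound on the number of queries to the increment distribution shows that this order cannot be improved over the whole class, even if only bounded relative error is required.
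\end{abstract}

\section{Introduction}

This paper concerns the amount of computation needed to estimate, without bias, the level crossing probabilities of a heavy-tailed random walk. Let $X,X_1,X_2,\ldots$ be i.i.d.\ with distribution $F$ and finite mean $\E X=-\mu<0$. Put
\[
S_0=0,\qquad S_n=X_1+\cdots+X_n,\qquad M=\sup_{n\ge0}S_n,\qquad \tau_b=\inf\{n\ge 0:S_n>b\}.
\]
The quantity of interest is
\[
u(b):=\Pr\{M>b\}=\Pr\{\tau_b<\infty\},\qquad b\nearrow\infty .
\]
It is the tail of the stationary delay in a $GI/GI/1$ queue, and the ruin probability in the renewal risk model. Write $\Fb(x)=\Pr\{X>x\}$ and $\Fi(x)=\int_x^\infty\Fb(y)\,dy$. The approximation
\begin{equation}\label{PV}
u(b)\sim \Fi(b)/\mu
\end{equation}
holds if the integrated tail is subexponential \cite{Ver}, and only then \cite{Kor}.

Murthy, Juneja and Blanchet \cite{MJB} study the case where $\Fb$ is regularly varying with index $-\alpha<-1$, under a smoothness condition and a condition on the left tail. With $O(b)$ expected work per replication, their state-independent estimators have vanishing relative error if $\alpha>2$ and bounded relative error if $\alpha>3/2$. For $\alpha\le 3/2$ they control only a moment of order less than two. They also show that for $\alpha<3/2$ no estimator in their framework has finite variance and finite expected running time together. The state-dependent algorithms of Blanchet and Liu \cite{BL} meet the same threshold; see \cite{DL} for a discussion.

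The threshold comes from simulating the path up to time $\tau_b$. If $Z$ is the likelihood ratio estimator under a change of measure $Q$, the Cauchy--Schwarz inequality gives $\E^Q[Z^2]\,\E^Q[\tau_b]\ge(\E[\sqrt{\tau_b};\tau_b<\infty])^2$, and the right side is infinite when $\alpha<3/2$. We avoid such paths. We write $u$ as the solution of a linear equation with a small, explicit, signed kernel. The source term of this equation is the probability that $M$ lies in a short interval. Only the source term requires simulation of the walk, and it is small enough to be evaluated rarely.

Our results are the following.
\begin{enumerate}
\item For regularly varying right tails with any $\alpha>1$, we give an unbiased state-independent estimator with vanishing relative error and expected cost bounded uniformly in $b$ (Theorem \ref{T-RV}). This removes the threshold $3/2$, lowers the cost from $O(b)$ to $O(1)$, and drops both side conditions of \cite{MJB}. We also bound the rate at which the error vanishes.
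\item Whenever the integrated tail is subexponential, we obtain vanishing relative error at expected cost $O(\Lambda/\log\Lambda)$, where $\Lambda\sim\log(1/u(b))$. Under a mild further condition the cost is $O(1)$ (Theorem \ref{T-SUB}). This condition covers all the tails treated in \cite{BL}, where the cost for Weibull tails of shape $\beta$ is $O(b^{1-\beta})$.
\item Bounded cost is not achievable on the whole subexponential class. The order $\Lambda/\log\Lambda$ is optimal there for unbiased algorithms that access $F$ through its tail, its integrated tails and their inverses (Theorem \ref{T-LB}).
\end{enumerate}

We now describe related work. For the $M/G/1$ queue, the Pollaczek--Khinchine formula expresses $M$ as a geometric sum with known summands. Efficient estimators with bounded cost are then available for many tails \cite{AB,JS,AK,DLW}, and Blanchet and Li \cite{BLi} obtain strong efficiency for compound sums of general subexponential variables. For a general walk the ladder height distribution is unknown, and these methods do not apply. Blanchet and Glynn \cite{BG} gave the first strongly efficient estimator in that setting, for increments in the class $\mathcal S^*$. They obtain vanishing relative error under an additional domain of attraction condition. Their algorithm evaluates a convolution integral at every step up to time $\tau_b$. The exact sampler for $M$ of Blanchet and Wallwater \cite{BW} has finite expected running time when a moment of order greater than two exists.

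Several of our tools are borrowed. Solving a linear equation by a weighted random walk is the method of von Neumann and Ulam \cite{FL}. Making a kernel of total mass zero small by smoothing is a device from the proof of Wiener's Tauberian theorem. Randomizing over the terms of a series, as in \cite{MJB,RG}, Russian roulette, and geometric series for reciprocals \cite{MKJ} are standard. The samplers in Section \ref{S-SUM} build on \cite{AB,JS,AK,CDL,BG,BLi}, as indicated there.

Section \ref{S-PRE} collects background. Section \ref{S-SUM} treats sums with a known summand distribution. Section \ref{S-METH} constructs the estimator and states the theorems, which are proved in Section \ref{S-PF}. Section \ref{S-CON} concludes, and the appendices contain the proofs of technical lemmas.

\section{Preliminary Background}\label{S-PRE}

The letter $c$ denotes a finite positive constant that may change from line to line. It may depend on $F$ and on tuning parameters, but not on levels such as $b,x$ or on indices such as $j,k,n$. We write $\E^Q$ for expectation under the law of a simulation algorithm.

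\subsection{Efficiency and computational cost}\label{S-COST}

Unbiased estimators $Z(b)$ of $u(b)$ are \emph{strongly efficient} if $\Var^Q[Z(b)]=O(u(b)^2)$. They have \emph{vanishing relative error} if $\Var^Q[Z(b)]=o(u(b)^2)$ as $b\nearrow\infty$.

A \emph{query} evaluates, at one point, one of the monotone functions
\[
\Fb(x)\ \ (x\in\mathbb R),\qquad \Fi(x)\ \ (x\ge0),\qquad \E(X^--x)^+\ \ (x\ge0),
\]
or one of their generalized inverses. A query, a uniform random number and an elementary operation on real numbers each cost one unit. We denote by $\nu_b$ the total cost of one replication of $Z(b)$.

Let $Y$ and $Y'$ be nonnegative random variables with densities $\Fb(y)/\E X^+$ and $\Pr\{X<-y\}/\E X^-$. Let $B$ be the distribution of $Y$ and $\Bb$ its tail. Thus $\Bb(x)=\Fi(x)/\E X^+$ for $x\ge0$, and $\Bb(x)=1$ for $x<0$. Put $\Lambda(x)=-\log\Bb(x)$. By inversion, $X$, $Y$ and $Y'$ can be sampled at bounded cost, also conditionally on lying in an interval.

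\subsection{Subexponential tails}

The first assumption below is in force throughout Sections \ref{S-SUM} and \ref{S-METH}. The second is used only to obtain bounded cost. Under $\Pr$, the variables $Y_i$ and $Y_i'$ are independent copies of $Y$ and $Y'$.

\begin{assumption}\label{A1}
The mean $\E X=-\mu$ is finite and negative, $\Fb(x)>0$ for all $x$, and $B$ is subexponential: $\Pr\{Y_1+Y_2>x\}\sim2\Bb(x)$.
\end{assumption}

\begin{assumption}\label{A2}
For all $0\le y\le x$, we have $(1+\Lambda(y))^2\,\Bb(y)\Bb(x)\le c\,\Bb(x+y)$.
\end{assumption}

We recall some standard facts \cite{FKZ}. Subexponentiality is preserved under asymptotic equivalence of tails. It implies that $\Pr\{Y_1+\cdots+Y_n>x+d\}\sim n\Bb(x)$ for fixed $n$ and real $d$. In particular $B$ is long-tailed, so for every $\eta>0$ there is a $c$ such that
\begin{equation}\label{LT}
\Bb(x-y)\le c\,e^{\eta y}\,\Bb(x),\qquad x\in\mathbb R,\ y\ge0 .
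\end{equation}
The next three lemmas are proved in Appendix \ref{APP-A}. Lemma \ref{L-KES} is a weighted form of Kesten's bound, and Lemma \ref{L-BIG} is the single big jump principle.

\begin{lemma}\label{L-EX}
Let $X$ have finite negative mean. Assumptions \ref{A1} and \ref{A2} hold in each of the following cases.
\begin{itemize}
\item[(a)] $\Fb$ is regularly varying with index $-\alpha<-1$.
\item[(b)] $\Lambda_F=-\log\Fb$ is eventually concave and differentiable, $x\Lambda_F'(x)\to\infty$, and $x\Lambda_F'(x)\le\beta\Lambda_F(x)$ for some $\beta<1$ and all large $x$.
\end{itemize}
\end{lemma}

Case (b) consists of conditions B1--B3 of \cite{BL}. It includes lognormal and heavy Weibull tails.

\begin{lemma}\label{L-KES}
Under Assumption \ref{A1}, let $\epsilon>0$ and let $\mathcal G$ be a finite set of bounded nonnegative functions with $\E g(Y)<\epsilon$ for $g\in\mathcal G$. Then for all $n\ge0$, $g_1,\ldots,g_n\in\mathcal G$ and $x\in\mathbb R$,
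\[
\E\left[g_1(Y_1)\cdots g_n(Y_n);\ Y_0+\cdots+Y_n>x\right]\le c\,\epsilon^n\Bb(x).
\]
\end{lemma}

\begin{lemma}\label{L-BIG}
Fix $n\ge0$ and $d\ge0$. Let $A_t(b)$ be the event that one of $Y_0,\ldots,Y_n$ exceeds $b+4(n+1)t$, while the others and all of $Y_0',\ldots,Y_n'$ are at most $t$. Under Assumption \ref{A1},
\[
\lim_{t\to\infty}\lim_{b\to\infty}\frac{\Pr\left(\{Y_0+\cdots+Y_n>b-d\}\setminus A_t(b)\right)}{\Bb(b)}=0 .
\]
\end{lemma}

\subsection{Ladder heights}

We use the following classical identities \cite[Chapter VIII]{Asm}. Let $\tau=\inf\{n\ge1:S_n\le0\}$ and $q=\Pr\{M=0\}$. Then $q=1/\E\tau>0$ and
\begin{equation}\label{REG}
\Pr\{M\in A\}=q\,\E\sum_{n=0}^{\tau-1}\I(S_n\in A).
\end{equation}
The \emph{descending ladder points from $z$} are the values $z+S_n$, counted with multiplicity, at those $n\ge0$ for which $S_n=\min_{i\le n}S_i$. By time reversal, the defective ladder height distribution $G(A)=\Pr\{\tau_0<\infty,S_{\tau_0}\in A\}$ satisfies
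\begin{equation}\label{DUAL}
G(A)=\int F(dz)\,\E\,\#\{\text{descending ladder points from $z$ in $A$}\},\qquad A\subset(0,\infty).
\end{equation}

\section{Simulation of $\{Y_1+\cdots+Y_n>x\}$}\label{S-SUM}

All our importance sampling is applied to sums of copies of $Y$, whose distribution is known. We isolate the property that we need.

\begin{definition}
Let $\psi\ge1$ be nondecreasing. A \emph{sum sampler with cost $\psi$} takes $n\ge1$ and $x\in\mathbb R$. At expected cost at most $cn\psi(x)$, it returns $\mathbf Y=(Y_1,\ldots,Y_n)$ and a weight $W\ge0$ such that, for all measurable $g\ge0$,
\begin{align}
\E^Q[Wg(\mathbf Y)]&=\E[g(\mathbf Y);\,Y_1+\cdots+Y_n>x],\label{S1}\\
\E^Q[W^2g(\mathbf Y)]&\le C^n\Bb(x)\,\E[g(\mathbf Y);\,Y_1+\cdots+Y_n>x].\label{S2}
\end{align}
Here $C\ge1$ depends only on $B$.
\end{definition}

\begin{proposition}\label{P-SUM}
Under Assumption \ref{A1}, the following sum samplers exist.
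\begin{itemize}
\item[(a)] If $\Fb$ is regularly varying, a state-independent one with $\psi=1$.
\item[(b)] If Assumption \ref{A2} holds, one with $\psi=1$.
\item[(c)] In all cases, one with $\psi(x)=(3+\Lambda(x))/\log(3+\Lambda(x))$.
\end{itemize}
\end{proposition}

\begin{proof}
For $x\le0$, draw the $Y_i$ independently from $B$ and put $W=1$. From now on let $x>0$. Note that \eqref{S2} follows from \eqref{S1} whenever $W\le C^n\Bb(x)$.

(a) We use the mixture of \cite{CDL,MJB}. Choose an index uniformly. Draw that coordinate from $B(\cdot\mid Y>x/n)$ and the others from $B$, all independently. Then
\[
W=\frac{n\Bb(x/n)}{\#\{i:Y_i>x/n\}}\,\I(Y_1+\cdots+Y_n>x)
\]
satisfies \eqref{S1}. Since $\Bb(y/2)\le c\Bb(y)$ for all $y$, we have $W\le(2c)^n\Bb(x)$.

For (b) and (c) it suffices to treat $n=2$, by a chaining argument modelled on \cite{BG,BLi}. For $n=1$, draw from $B(\cdot\mid Y>x)$ and put $W=\Bb(x)$. For $n>2$, run the two-variable sampler at level $x$, and keep its first coordinate $Y_1$ and its weight $W_1$. Then run the $(n-1)$-variable sampler at level $x-Y_1$, obtaining $Y_2,\ldots,Y_n$ and $W'$. Return $W=W_1W'/\Bb(x-Y_1)$.

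To verify this, let $g_1(y)=\E[g(y,Y_2,\ldots,Y_n);Y_2+\cdots+Y_n>x-y]$. The two-variable case gives, for some $C\ge1$,
\[
\E^Q\left[\frac{W_1g_1(Y_1)}{\Bb(x-Y_1)}\right]=\E g_1(Y),\qquad
\E^Q\left[\frac{W_1^2g_1(Y_1)}{\Bb(x-Y_1)}\right]\le C\Bb(x)\,\E g_1(Y).
\]
Conditioning on $(Y_1,W_1)$ now proves \eqref{S1} and \eqref{S2} by induction. The levels only decrease, so the cost bound also carries over.

(b) We combine hazard rate twisting \cite{JS} with conditioning on the smaller summand \cite{AB,AK}. Under $\Pr$, the variable $\Lambda(Y)$ is standard exponential. Draw $y$ so that $\Lambda(y)$ has density $(1+t)^{-2}$ on $t>0$ instead. Put $y^*=\max(y,x-y)$, draw a second value from $B(\cdot\mid Y>y^*)$, and return the two values in random order. The likelihood ratio is
\[
W=2(1+\Lambda(y))^2\,\Bb(y)\Bb(y^*)\le c\Bb(y+y^*)\le c\Bb(x).
\]

(c) Write $\Lambda=\Lambda(x)$. If $\Lambda\le e^2$, sample from $B\times B$ and let $W$ be the indicator that the sum exceeds $x$. Otherwise put $\eta=\frac12\log\Lambda>1$ and $l=\lceil\Lambda/\eta\rceil$. Define $y_i\ge0$ by $\Lambda(y_i)=i\eta$ for $0\le i\le l$, and put $y_{l+1}=\infty$. The disjoint rectangles
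\[
(y_i,y_{i+1}]\times(x-y_{i+1},\infty),\qquad 0\le i\le l,
\]
cover the event $\{Y_1+Y_2>x\}$. The last one has probability at most $\Bb(x)$. For $i<l$, the $i$th has probability at most
\[
e^{\eta}\,\Bb(y_{i+1})\Bb(x-y_{i+1})\le2e^\eta\,\Pr\{y_{i+1}<Y_1\le y_{i+2},\ Y_1+Y_2>x\}.
\]
So their union has probability $P\le c\sqrt\Lambda\,\Bb(x)$.

Tabulate the probabilities of the rectangles, and draw $r=\lceil\sqrt\Lambda\rceil$ independent points from $B\times B$ conditioned on the union. With binary search this costs $O(l+r\log l)=O(\psi(x))$. Let $N$ be the number of points whose coordinates sum to more than $x$. Return one of these $N$ points at random (any point if $N=0$), with $W=PN/r$. Then \eqref{S1} holds. By independence of the points,
\[
\E^Q[W^2g(\mathbf Y)]\le\left(\frac Pr+\Pr\{Y_1+Y_2>x\}\right)\E[g(\mathbf Y);Y_1+Y_2>x].
\]
The factor in parentheses is at most $c\Bb(x)$.
\end{proof}

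\section{Simulation Methodology for $\{\tau_b<\infty\}$}\label{S-METH}

Fix a sum sampler with constant $C$, and put $\epsilon=1/(25C)$. We build two kinds of weighted steps, each driven by one copy of $Y$. We then expand $u(b)$ in terms of these steps.

\subsection{Signed steps}

Let $\kappa=\E|X|/\mu$. Given $Y$ and $Y'$, set
\[
(D,s)=\begin{cases}(Y,-\kappa)&\text{with probability }\E X^+/\E|X|,\\ (-Y',\kappa)&\text{otherwise.}\end{cases}
\]
Then $\E s=1$. The following is an integrated form of Lindley's equation. Here $u(x)=1$ for $x<0$.

\begin{lemma}\label{L-LIN}
For $x\ge0$, we have $\E[s\,u(x-D)]=0$.
\end{lemma}

\begin{proof}
For $t\ge0$ we have $u(t)=\E u(t-X)$. Integration over $[x,y]$ gives $\E\int_{x-X}^xu(t)\,dt=\E\int_{y-X}^yu(t)\,dt$. The right side tends to zero as $y\to\infty$, by dominated convergence. The left side equals $\E X^+\,\E u(x-Y)-\E X^-\,\E u(x+Y')=-\mu\,\E[s\,u(x-D)]$.
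\end{proof}

Let $\xi$ be uniform on $[0,L]$ and independent of everything else. A \emph{signed step} $(\Delta,w)$ is obtained by setting $\Delta=-\xi$ or $\Delta=D-\xi$ with equal probabilities, and
\[
w=2s\left[\I(-L\le\Delta\le0)-\I(-L\le\Delta-D\le0)\right].
\]
Then $\Delta\le Y$ and $|w|\le2\kappa$. Conditioning on $(D,s)$ shows that, for bounded $f$,
\begin{equation}\label{DIP}
\E[wf(\Delta)]=\E\left[s\,\{f(-\xi)-f(D-\xi)\}\right],\qquad \E w^2=4\kappa^2\,\E\min(1,|D|/L).
\end{equation}
Fix an integer $L$ so large that $\E w^2<\epsilon$. In particular $\E|w|\le1/5$.

By \eqref{DIP} and Lemma \ref{L-LIN}, $\E[w\,u(x-\Delta)]=\E u(x+\xi)$ for $x\ge0$. This gives the equation on which the method rests:
\begin{equation}\label{KEY}
u(x)=\E[w\,u(x-\Delta)]+\Pr\{x<M\le x+\xi\},\qquad x\ge0 .
\end{equation}

\subsection{Ladder steps}

We next represent the last term of \eqref{KEY}. For $h>0$, let $V(A)=q^{-1}\Pr\{M\in A\cap[0,h]\}$, and let $J(A)=\Pr\{\tau_h<\infty,S_{\tau_h}\in A\}$. The measure $V$ is the restriction of $\sum_{n\ge0}G^{*n}$ to $[0,h]$, so $J$ is the restriction of $V*G$ to $(h,\infty)$. Its mass is $u(h)<1$. Repeated use of the strong Markov property at $\tau_h$ gives
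\begin{equation}\label{PK}
\Pr\{M\in\cdot\}=q\sum_{k\ge0}V*J^{*k}.
\end{equation}
We obtain weighted samples from $V$ and $G$ as follows.
\begin{enumerate}
\item Simulate $m$ independent cycles $(S_n:0\le n<\tau)$. Let $\chi$ be the total number of visits to $[0,h]$, divided by $m$. Let $v$ be the position at a uniformly chosen visit.
\item Given $Y$, draw $z$ from $F(\cdot\mid X>Y)$. List the descending ladder points from $z$ that lie in $(\max(1,Y),Y+1]$, each with weight $\E X^+$. If $Y\le1$, also draw a fresh $z$ from $F$, and list the descending ladder points from it that lie in $(0,1]$, each with weight $1/\Pr\{Y\le1\}$. Let $\gamma$ be the total weight. Choose a listed point $\zeta$ with probability proportional to its weight, with $\zeta=Y$ if the list is empty.
\end{enumerate}
In step 2, each walk is stopped as soon as it is at or below the lower end of the relevant interval. A \emph{ladder step} $(\Gamma,\omega)$ combines independent runs of steps 1 and 2:
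\[
\Gamma=v+\zeta,\qquad \omega=\chi\gamma\,\I(\Gamma>h).
\]
By construction $|\Gamma-Y|\le h+1$. So $Y$ locates the step approximately before any walk is simulated.

\begin{lemma}\label{L-LAD}
For $f\ge0$ we have $\E[\chi f(v)]=\int f\,dV$ and $\E[\omega f(\Gamma)]=\int f\,dJ$. Moreover $\E\chi^2<\infty$, and $\E[\omega^2\mid Y]$ is bounded. The integers $h,m$ can be chosen so that $\E\omega^2<\epsilon$. Given $Y$, the expected cost of a ladder step is at most $c(1+e(Y))$, where $e(y)=\Fi(y)/\Fb(y)$.
\end{lemma}

The proof is in Appendix \ref{APP-B}. We fix such $h$ and $m$. Note that $\E e(Y)=\infty$ when $\E(X^+)^2=\infty$, so ladder steps must be used sparingly.

\subsection{Dominant and residual components}

Take the following independent objects:
\begin{itemize}
\item signed steps $(\Delta_i,w_i)$, $i\ge1$, driven by $Y_i$;
\item ladder steps $(\Gamma_i,\omega_i)$, $i\ge1$, driven by further copies $\tilde Y_i$ of $Y$;
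\item a copy $(D_0,s_0,\xi_0)$ of $(D,s,\xi)$, driven by $Y_0$, and a copy $(\Gamma_0,\omega_0)$ of $(v,\chi)$.
\end{itemize}
Put $T_j=\Delta_1+\cdots+\Delta_j$, $\Pi_j=w_1\cdots w_j$ and $\sigma(x)=\inf\{j\ge0:T_j>x\}$. Iterate \eqref{KEY}, noting that the remainder after $n$ iterations is at most $5^{-n}$ in absolute value, and insert \eqref{PK}. This gives
\begin{equation}\label{DEC}
u(x)=u_0(x)+q\,u_1(x),\qquad u_0(x)=\sum_{j\ge0}\E[\Pi_j;\sigma(x)=j],\qquad u_1(x)=\sum_{j,k\ge0}\E H_{j,k}(x),
\end{equation}
where
\[
H_{j,k}(x)=\Pi_j\,\omega_0\cdots\omega_k\;\I\left(\sigma(x)>j,\ x<T_j+\Gamma_0+\cdots+\Gamma_k\le x+\xi_0\right).
\]
Both series converge absolutely.

For $b\ge0$, conditioning on the first step and using \eqref{DIP} gives
\[
u_0(b)=\E[w\,u_0(b-\Delta)]=\E\left[s_0\{u_0(b+\xi_0)-u_0(b+\xi_0-D_0)\}\right].
\]
Substitute the series for $u_0$ on the right. The term $j=0$ is $-\E[s_0;D_0>b+\xi_0]=\E\Fi(b+\xi_0)/\mu$. Hence
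\begin{equation}\label{DEC0}
u_0(b)=\frac{\E\Fi(b+\xi)}{\mu}+\sum_{j\ge1}\E\,\Xi_j(b),
\end{equation}
where
\[
\Xi_j(b)=s_0\Pi_j\left[\I(\sigma(b+\xi_0)=j)-\I(\sigma(b+\xi_0-D_0)=j)\right].
\]
The dominant term is estimated by $\Zd(b)=\Fi(b+\xi)/\mu$. In the two procedures below, only the driving variables come from the sum sampler. Given these and $W$, all other variables are drawn according to their definitions above.

\subsubsection{Simulating the first residual}

Since $\Delta_i\le Y_i$ and $D_0\le Y_0$, the variable $\Xi_j(b)$ vanishes unless $Y_0+\cdots+Y_j>b$.
\begin{enumerate}
\item Choose $j\ge1$ with probability $2^{-j}$.
\item Obtain $(Y_0,\ldots,Y_j)$ and $W$ from the sum sampler at level $b$.
\item Return $Z_1(b)=2^jW\,\Xi_j(b)$.
\end{enumerate}

\subsubsection{Simulating the second residual}

Put $d_k=L+(k+1)(h+1)$ and
\[
R=T_j+\tilde Y_1+\cdots+\tilde Y_k,\qquad N_{j,k}=\{|R-b|<d_k\}.
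\]
The variable $H_{j,k}(b)$ vanishes outside $N_{j,k}$. On $N_{j,k}$ the driving variables sum to more than $b-d_k$. Whether $N_{j,k}$ occurs can be decided without simulating any ladder step.
\begin{enumerate}
\item Choose $j,k\ge0$ with probability $2^{-j-k-2}$.
\item Obtain $(Y_0,\ldots,Y_j,\tilde Y_1,\ldots,\tilde Y_k)$ and $W$ from the sum sampler at level $b-d_k$. Generate the $j$ signed steps.
\item Put $r=\I(N_{j,k})\min\{1,W/\Bb(b)\}$. With probability $1-r$, return $Z_2(b)=0$.
\item Otherwise generate $\xi_0$, $(\Gamma_0,\omega_0)$ and the $k$ ladder steps, and return
\[
Z_2(b)=2^{j+k+2}\,WH_{j,k}(b)/r .
\]
\end{enumerate}

\begin{proposition}\label{P-RES}
For all $b\ge0$,
\[
\E^Q[\Zd(b)+Z_1(b)]=u_0(b),\qquad \E^QZ_2(b)=u_1(b).
\]
For $i=1,2$, the second moment of $Z_i(b)$ is at most $c\Bb(b)^2$ for all $b\ge0$, and is $o(\Bb(b)^2)$ as $b\nearrow\infty$. The expected cost of $Z_i(b)$ is at most $c\psi(b)$.
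\end{proposition}

This is proved in Section \ref{S-PF}.

\subsubsection{Estimating $q$}

The constant $q$ in \eqref{DEC} is unknown. Since $u(0)=1-q$, equation \eqref{DEC} at $x=0$ gives
\[
qa=1-u_0(0),\qquad\text{where } a:=1+u_1(0).
\]
We have $|u_0(0)|\le\sum_{j\ge1}5^{-j}=1/4$, so $a\ge3/4$. Let $\hat a_1,\hat a_2,\ldots$ be independent copies of $1+Z_2(0)$. Fix $\lambda\in(0,1)$, the reciprocal of an integer, with $\lambda\E^Q\hat a_1^2<1/2$. Choose $n\ge0$ with probability $\lambda(1-\lambda)^n$, and set, with independent factors,
\[
\hat q=\left(1-\Zd(0)-Z_1(0)\right)\prod_{i=1}^n\frac{1-\lambda\hat a_i}{1-\lambda}.
\]
Because
\[
\E^Q(1-\lambda\hat a_1)^2\le1-\tfrac32\lambda+\lambda^2\E^Q\hat a_1^2<1-\lambda,
\]
the product has a finite second moment. Its mean is $\sum_{n\ge 0}\lambda(1-\lambda a)^n=1/a$. So $\hat q$ is an unbiased estimator of $q$ with finite variance and finite expected cost, and its law does not depend on $b$.

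\subsection{The estimator and its efficiency}

With all four components generated independently, the estimator is
\begin{equation}\label{EST}
Z(b)=\Zd(b)+Z_1(b)+\hat q\,Z_2(b).
\end{equation}
Its tuning parameters are the integers $L,h,m$ and $1/\lambda$. They depend on $F$ but not on $b$.

\begin{theorem}\label{T-RV}
Let $X$ have finite negative mean, and let $\Fb$ be regularly varying with index $-\alpha$, for any $\alpha>1$. With the sampler of Proposition \ref{P-SUM}(a), the estimator $Z(b)$ is unbiased for $\Pr\{\tau_b<\infty\}$ for every $b\ge0$, and $\sup_{b\ge0}\E^Q\nu_b<\infty$. Moreover, as $b\nearrow\infty$,
\begin{equation}\label{RATE}
\frac{\Var^Q[Z(b)]}{\Pr\{\tau_b<\infty\}^2}=O\left(\E\left[|X|\min\left(1,\frac{|X|}b\right)\right]\right)=o(1).
\end{equation}
In particular, the ratio is $O(b^{1-p})$ if $\E|X|^p<\infty$ for some $p\in(1,2]$.
\end{theorem}

\begin{remark}
This estimator is state-independent: given the auxiliary indices, the steps are sampled independently of one another, and every walk segment has i.i.d.\ increments from $F$. It does not contradict the impossibility result of \cite{MJB}, which concerns randomization over blocks of values of $\tau_b$.
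\end{remark}

\begin{remark}
Under the hypotheses of \cite{MJB}, the integrated tails need not be inverted. For $1<p<\min(\alpha,2)$, Potter's bounds give $\Fb(y)\le c\Fb(x)\{(1+x)/(1+y)\}^{p}$ for $y\ge x\ge0$. So $B(\cdot\mid Y>x)$ can be sampled by rejection from a Pareto density. By Karamata's theorem, the acceptance probability is bounded below uniformly in $x$. Rejection also works for $Y'$, because those hypotheses give $\Pr\{X<-y\}\le c(1+y)^{-p}$.
\end{remark}

\begin{theorem}\label{T-SUB}
Let Assumption \ref{A1} hold, and use the sampler of Proposition \ref{P-SUM}(c). Then $Z(b)$ is unbiased for every $b\ge0$, it has vanishing relative error, and
\[
\E^Q\nu_b=O\left(\frac{\Lambda(b)}{\log\Lambda(b)}\right),\qquad\text{where }\Lambda(b)\sim\log\frac1{\Pr\{\tau_b<\infty\}}.
\]
If Assumption \ref{A2} also holds and the sampler of Proposition \ref{P-SUM}(b) is used, the same conclusions hold with $\sup_{b\ge0}\E^Q\nu_b<\infty$.
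\end{theorem}

It is natural to ask whether bounded cost is possible under Assumption \ref{A1} alone. The next theorem shows that it is not. An \emph{algorithm} receives $b$ and a sequence of uniform random numbers, and learns about $F$ only through the queries of Section \ref{S-COST}. Its queries, its decision to stop and its output are Borel functions of what it has seen. To allow for tuning parameters that depend on $F$, we consider countable families of algorithms. The estimators of Theorem \ref{T-SUB} form such a family.

\begin{theorem}\label{T-LB}
Let $\delta(b)>0$ tend to zero, and let a countable family of algorithms be given. There is a distribution $F$ on $\{-1,0,1,\ldots\}$, with finite variance and satisfying Assumption \ref{A1}, for which no algorithm in the family has all of the following properties:
\begin{enumerate}
\item it is unbiased for $\Pr\{\tau_b<\infty\}$ for all large $b$;
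\item it is strongly efficient;
\item its expected number of queries is $O\left(\delta(b)\Lambda(b)/\log\Lambda(b)\right)$.
\end{enumerate}
\end{theorem}

Unbiasedness is essential here, since the approximation \eqref{PV} needs only a bounded number of queries.

\section{Proofs of key theorems}\label{S-PF}

We first prove Proposition \ref{P-RES}, treating second moments and cost separately. The functions $y\mapsto\E[w^2\mid Y=y]$ and $y\mapsto\E[\omega^2\mid Y=y]$ are bounded and have mean less than $\epsilon$, so Lemma \ref{L-KES} applies to them. Also, by \eqref{LT},
\begin{equation}\label{SHIFT}
\Bb(b-d_k)\le c\,(1.1)^k\,\Bb(b).
\end{equation}

\begin{lemma}\label{L-MOM}
For all $b\ge0$,
\[
\E\,\Xi_j(b)^2\le c\,\epsilon^j\Bb(b),\qquad \E H_{j,k}(b)^2\le c\,\epsilon^{j+k}(1.1)^k\Bb(b).
\]
For fixed $j$ and $k$, both expectations are $o(\Bb(b))$ as $b\nearrow\infty$.
\end{lemma}

\begin{proof}
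The two variables vanish unless their driving variables sum to more than $b$ and $b-d_k$, respectively. The bounds therefore follow from Lemma \ref{L-KES} and \eqref{SHIFT}.

Given the driving variables and the signed steps, the remaining weights have bounded second moments. So for the last claim it suffices to show that $\Pr\{\Xi_j(b)\ne0\}$ and $\Pr(N_{j,k})$ are $o(\Bb(b))$. Apply Lemma \ref{L-BIG} to the driving variables, with $n=j$ and $n=j+k$ respectively. It remains to check that both events are disjoint from $A_t(b)$ when $t$ is large and fixed and $b$ is large. Take $t\ge d_k\ge L$.

On $A_t(b)$, say that the large variable is \emph{used} if it is some $\tilde Y_i$, or some $Y_i$ with $i\ge1$ and $\Delta_i=Y_i-\xi_i$. Every $\Delta_i$ or $\tilde Y_i$ that does not use it has absolute value at most $2t$. If it is used then $R>b+d_k$, and otherwise $R\le2nt$. So $N_{j,k}$ fails.

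For $\Xi_j(b)$, consider the two passage times $\sigma(b+\xi_0)$ and $\sigma(b+\xi_0-D_0)$. If the large variable is used in $\Delta_i$, both equal $i$. If it is $Y_0$ and $D_0=Y_0$, the first exceeds $j$ and the second is zero. In all other cases both exceed $j$. Since $j\ge1$, we get $\Xi_j(b)=0$ in every case.
\end{proof}

The next lemma is the reason why $\E e(Y)=\infty$ causes no difficulty.

\begin{lemma}\label{L-COST}
The expected cost of step 4 in the generation of $Z_2(b)$ is bounded uniformly in $b\ge0$.
\end{lemma}

\begin{proof}
Fix $j$ and $k$. Step 4 is carried out with probability $r\le W\I(N_{j,k})/\Bb(b)$. By Lemma \ref{L-LAD} and \eqref{S1}, its expected cost is at most
\begin{equation}\label{COST}
\frac{c}{\Bb(b)}\,\E\left[k+1+\sum_{i=1}^ke(\tilde Y_i);\ N_{j,k}\right].
\end{equation}
Since $e(y)B(dy)=\Bb(y)\,dy$ on $(0,\infty)$, we have for every real $x$
\[
\E\left[e(Y);\ x<Y<x+2d_k\right]\le2d_k\Bb(x).
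\]
Apply this to $\tilde Y_i$, conditionally on $R-\tilde Y_i$, with $x=b-d_k-(R-\tilde Y_i)$. We obtain
\[
\E[e(\tilde Y_i);N_{j,k}]\le2d_k\,\Pr\{R>b-d_k\}.
\]
Lemma \ref{L-KES}, with $\mathcal G=\{1\}$ and $1.1$ in place of $\epsilon$, together with \eqref{SHIFT}, gives
\[
\Pr(N_{j,k})\le\Pr\{R>b-d_k\}\le c\,(1.1)^{j+2k}\Bb(b).
\]
So \eqref{COST} is at most $c(k+1)^2(1.1)^{j+2k}$. This is summable against $2^{-j-k-2}$.
\end{proof}

\paragraph{Proof of Proposition \ref{P-RES}.}
When $r>0$ we have $W^2/r\le W^2+W\Bb(b)$. Hence \eqref{S1}, \eqref{S2} and \eqref{SHIFT} give
\begin{align}
\frac{\E^QZ_1(b)^2}{\Bb(b)^2}&\le c\sum_{j\ge1}(2C)^j\,\frac{\E\,\Xi_j(b)^2}{\Bb(b)},\label{V1}\\
\frac{\E^QZ_2(b)^2}{\Bb(b)^2}&\le c\sum_{j,k\ge0}(2C)^{j+k}(1.1)^k\,\frac{\E H_{j,k}(b)^2}{\Bb(b)}.\label{V2}
\end{align}
Since $2C\epsilon=2/25$, Lemma \ref{L-MOM} shows that both series are bounded uniformly in $b$. By dominated convergence, both tend to zero. In particular $Z_1(b)$ and $Z_2(b)$ are integrable, and their means follow from \eqref{S1}, \eqref{DEC} and \eqref{DEC0}.

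Apart from step 4 for $Z_2(b)$, the expected cost given the indices is at most $c(j+k+1)\psi(b)$, with $k=0$ for $Z_1(b)$. The indices are geometric, so Lemma \ref{L-COST} completes the proof.\hfill$\Box$

\paragraph{Proof of Theorem \ref{T-SUB}.}
Unbiasedness follows from \eqref{DEC}, Proposition \ref{P-RES} and the independence of $\hat q$ and $Z_2(b)$. The expected cost is at most $c\psi(b)$. Finally,
\begin{equation}\label{VAR}
\Var^Q[Z(b)]\le\mu^{-2}\left(\Fi(b)-\Fi(b+L)\right)^2+\E^QZ_1(b)^2+\E^Q\hat q^2\ \E^QZ_2(b)^2 .
\end{equation}
The first term is $o(\Bb(b)^2)$ because $B$ is long-tailed, and the others are $o(\Bb(b)^2)$ by Proposition \ref{P-RES}. Now use \eqref{PV}.\hfill$\Box$

\paragraph{Proof of Theorem \ref{T-RV}.}
The preceding proof applies with $\psi=1$, so only the rate \eqref{RATE} remains. Let $b\ge2L$ and put $\rho(b)=\E\min(1,|D|/b)$. Then $1/b\le c\rho(b)$. Since $|D|$ has density $\Pr\{|X|>y\}/\E|X|$, we have $\rho(b)\le c\,\E[|X|\min(1,|X|/b)]$. So it suffices to bound \eqref{VAR} by $c\rho(b)\Bb(b)^2$.

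By regular variation,
\begin{equation}\label{DENS}
\Fb(b/2n)\le c\,n^c\,\Bb(b)/b,\qquad n\ge1 .
\end{equation}
This handles the first term of \eqref{VAR}.

Let $n=j+k\ge1$, and let $U$ be the sum of a fixed subset of $\Delta_1,\ldots,\Delta_j,\tilde Y_1,\ldots,\tilde Y_k$. We claim that for every interval $I\subset[b/2,\infty)$,
\begin{equation}\label{LOC}
\E\left[\Pi_j^2\,\omega_1^2\cdots\omega_k^2;\ U\in I\right]\le c\,n^c\epsilon^n\,|I|\,\Bb(b)/b .
\end{equation}
Indeed, if $U\in I$ then some summand is at least $b/2n$. That summand has the form $\tilde Y_i$ or $Y_i-\xi_i$. Given $\xi_i$ and the other steps, its driving variable must lie in an interval of length at most $|I|$ above $b/2n$. Its density there is bounded by \eqref{DENS}, and its weight has bounded conditional second moment. The other weights contribute at most $\epsilon^{n-1}$. Summing over the choice of summand gives \eqref{LOC}.

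If $d_k\le b/2$, apply \eqref{LOC} with $U=R$; the event $N_{0,0}$ is then empty. If $d_k>b/2$, use Lemma \ref{L-MOM}. In both cases,
\[
\E H_{j,k}(b)^2\le c\,(n+1)^c\epsilon^n(1.1)^k\,d_k\,\Bb(b)/b .
\]

For $\Xi_j(b)$, condition on $(D_0,\xi_0)$. If $|D_0|\le b/2$ and $\Xi_j(b)\ne0$, then one of $T_1,\ldots,T_j$ lies between $b+\xi_0$ and $b+\xi_0-D_0$. By \eqref{LOC}, this case contributes at most $cj^c\epsilon^j\rho(b)\Bb(b)$ to $\E\,\Xi_j(b)^2$.

If $|D_0|>b/2$, we bound the two indicators separately, using
\[
\E[\Pi_j^2;\sigma(x)=j]\le c\,\epsilon^j\,\Bb(x)\,\I(x\ge0),\qquad j\ge1,
\]
which follows from Lemma \ref{L-KES}. Levels $x\ge b$ contribute at most $c\epsilon^j\Bb(b)\Pr\{|D_0|>b/2\}$. The only other possibility is $x=b+\xi_0-Y_0$ with $Y_0>b/2$. It contributes at most $c\epsilon^j\Fb(b/2)\int_0^b\Bb(x)\,dx$. Both quantities are at most $c\epsilon^j\rho(b)\Bb(b)$, the second by \eqref{DENS} and $\int_0^b\Bb=\E\min(Y,b)\le cb\rho(b)$.

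Substituting these bounds in \eqref{V1} and \eqref{V2} proves \eqref{RATE}.\hfill$\Box$

\paragraph{Proof of Theorem \ref{T-LB}.}
Below each of a sequence of levels $b_k$ we place about $\Lambda(b_k)/\log\Lambda(b_k)$ intervals. Modifying $F$ on any one of them changes $u(b_k)$ appreciably, but can be detected only by a query in that interval. In this proof and in the proof of Lemma \ref{L-FAM}, the symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants.

Start with $b_0=p_1=1$. Given $b_{k-1}$ and $p_k$, choose an integer $m_k\ge\max(k,3)$ and put
\[
K_k=m_k^2,\qquad b_k=K_k^{2m_k},\qquad y_k^2=k\,p_kK_k,\qquad p_{k+1}=p_k\,y_k^2/b_k^2 .
\]
Take $m_k$ so large that $p_kK_k\ge8b_{k-1}$ and $\delta(b_k)\le k^{-3}$. Then $p_{k+1}\le p_k/2$. Define
\[
\beta_0(x)=\frac1{(1+x)^2}\sum_{k\ge1}(p_k-p_{k+1})\left(\left(1-\frac x{b_k}\right)^+\right)^2,\qquad x\ge0 .
\]
This function is convex and decreases from $1$ to $0$. For $1\le j\le m_k$, let
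\[
I_{k,j}=\left[b_k-K_k^{j+2},\ b_k-K_k^{j+1}\right]\subset[7b_k/8,\,b_k).
\]
Let $\theta=(\theta_k)$ be a sequence with $\theta_k\in\{0,1,\ldots,m_k\}$. Obtain $\beta_\theta$ from $\beta_0$ by replacing it with its chord on $I_{k,\theta_k}$, for every $k$ with $\theta_k\ne0$. Then $\beta_\theta\ge\beta_0$, and $\beta_\theta$ is convex and decreasing. We may therefore define a distribution $F_\theta$ on $\{-1,0,1,\ldots\}$ by
\[
\Pr\{X=-1\}=\tfrac12,\qquad \Pr\{X>i\}=\tfrac14\left(\beta_\theta(i)-\beta_\theta(i+1)\right),\quad i=0,1,\ldots.
\]
It has $\mu=\E X^+=1/4$, and $\Bb$ is the linear interpolation of $\beta_\theta$ between the integers. Write $u_\theta$ for its level crossing probability. The following lemma is proved in Appendix \ref{APP-B}.

\begin{lemma}\label{L-FAM}
\begin{itemize}
\item[(a)] Every $F_\theta$ has finite variance and satisfies Assumption \ref{A1}. Further, $\Bb(b_k)=\beta_0(b_k)$, and $\Lambda(b_k)/\log\Lambda(b_k)\asymp m_k$ for large $k$.
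\item[(b)] Suppose that $\theta_k=0$, $\theta'_k\ne0$, and that $\theta$ and $\theta'$ agree elsewhere. If $k$ exceeds an absolute constant, then $u_{\theta'}(b_k)-u_\theta(b_k)\gtrsim\beta_0(b_k)/k$.
\end{itemize}
\end{lemma}

Choose the $\theta_k$ independently at random, with $\theta_k=0$ with probability $1/2$ and $\theta_k$ uniform on $\{1,\ldots,m_k\}$ otherwise. Fix an algorithm and an integer $n$. Let $\mathcal E$ be the Borel set of those $\theta$ for which, under $F_\theta$ and at every level $b_k$ with $k\ge n$,
\begin{itemize}
\item the output is unbiased and has second moment at most $n\beta_0(b_k)^2$;
\item the expected number of queries is at most $nm_k/k^3$.
\end{itemize}
By \eqref{PV} and Lemma \ref{L-FAM}(a), if an algorithm has the three properties in the theorem for $F_\theta$, then $\theta$ lies in one of these sets. There are countably many of them, so it suffices to prove that $\Pr(\mathcal E)=0$.

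Suppose that $\Pr(\mathcal E)>0$. Then there is an event $\mathcal C$ of positive probability, depending on finitely many coordinates, with $\Pr(\mathcal E\mid\mathcal C)\ge15/16$. Let $k\ge n$ lie beyond those coordinates, and let $\theta^j$ denote $\theta$ with its $k$th coordinate set to $j$. Given $\mathcal C$, the probability that $\theta^0\notin\mathcal E$ is at most $1/8$. The same holds for $\theta^j$ with $j$ uniform on $\{1,\ldots,m_k\}$. Hence there is a $\theta$ such that $\theta^0\in\mathcal E$, and $\theta^j\in\mathcal E$ for at least $m_k/2$ values of $j\ge1$.

Say that a query \emph{touches} $I_{k,j}$ if its argument lies in $I_{k,j}$, or, for an inverse, if its answer does. A query touches at most two of these intervals. So for one of the above values of $j$, the run at level $b_k$ under $F_{\theta^0}$ touches $I_{k,j}$ with probability at most $4n/k^3$.

The queried functions for $\theta^0$ and $\theta^j$ are monotone and agree outside $I_{k,j}$, as well as at its right endpoint. Thus a query that does not touch $I_{k,j}$ under $F_{\theta^0}$ has the same answer under $F_{\theta^j}$. Run the algorithm under both distributions with the same random numbers. The outputs coincide unless the first run touches $I_{k,j}$. By unbiasedness and the Cauchy--Schwarz inequality,
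\[
u_{\theta^j}(b_k)-u_{\theta^0}(b_k)\le2\sqrt n\,\beta_0(b_k)\sqrt{4n/k^3}=4n\,k^{-3/2}\beta_0(b_k).
\]
For large $k$ this contradicts Lemma \ref{L-FAM}(b).\hfill$\Box$

\section{Conclusion}\label{S-CON}

The threshold $\alpha=3/2$ and the linear cost in $b$ arise from simulating paths up to the crossing time, and neither is inherent in the estimation problem. Unbiased estimation with vanishing relative error is possible wherever the approximation \eqref{PV} holds. Its cost is bounded for the usual heavy-tailed families, and its optimal order over the whole class is $\Lambda/\log\Lambda$ in the query model of Section \ref{S-COST}.

Unlike a likelihood ratio estimator, $Z(b)$ can be negative, although the probability of this tends to zero. It also does not produce paths conditioned on crossing. We have proved that suitable tuning parameters exist, but have not optimized them or tested the method numerically.

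\appendix
\section{Proofs of certain probability estimates}\label{APP-A}

\paragraph{Proof of Lemma \ref{L-EX}.}
In both cases $\Fb$, and hence $\Bb$, is long-tailed. In case (a), $\Bb(x)\le c\Bb(2x)\le c\Bb(x+y)$ for $y\le x$, and $(1+\Lambda)^2\Bb$ is bounded. This gives Assumption \ref{A2}.

In case (b), bounded values of $y$ are covered by long-tailedness. For large $y$ and $x\ge y$, concavity gives $\Lambda_F(x+y)-\Lambda_F(x)\le y\Lambda_F'(y)\le\beta\Lambda_F(y)$. Exponentiating and integrating in $x$ gives $\Bb(x)\le\Fb(y)^{-\beta}\Bb(x+y)$. Fix $\beta'\in(\beta,1)$. Since $\Fb$ decays faster than any power,
\[
\Fi(y)\le\Fb(y)^{\beta'}\int_0^\infty\Fb(t)^{1-\beta'}dt\le c\Fb(y)^{\beta'}.
\]
So $\Bb(y)\Bb(x)\le c\Bb(y)^{1-\beta/\beta'}\Bb(x+y)$, which implies Assumption \ref{A2}.

Finally, $\Pr\{Y_1+Y_2>x\}=2\E[\Bb(x-Y);Y\le x/2]+\Bb(x/2)^2$. By Assumption \ref{A2}, the last term is $o(\Bb(x))$. For $y\le x/2$, the ratio $\Bb(x-y)/\Bb(x)$ is at most the $B$-integrable function $c/\{\Bb(y)(1+\Lambda(y))^2\}$. Dominated convergence gives Assumption \ref{A1}.\hfill$\Box$

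\paragraph{Proof of Lemma \ref{L-KES}.}
Choose $\epsilon_0,\epsilon_1$ with $\max_{\mathcal G}\E g(Y)<\epsilon_0<\epsilon_1<\epsilon$. Let $t_n(x)$ be the expectation in the lemma, so that $t_n(x)\le\epsilon_0^n$. Put $a_n=\sup_xt_n(x)/\Bb(x)$, so that $a_0=1$. Conditioning on $Y_{n+1}$ gives
\[
t_{n+1}(x)\le c\,\epsilon_0^n\Bb(x)+a_n\left(\epsilon_0\Bb(x)+c\,\E[\Bb(x-Y)-\Bb(x);Y\le x]\right).
\]
The last expectation equals $\Pr\{Y_1+Y_2>x\}-2\Bb(x)+\Bb(x)^2=o(\Bb(x))$. So the term in parentheses is at most $\epsilon_1\Bb(x)$ for $x\ge x_0$, where $x_0$ does not depend on $n$. For $x<x_0$ we have $t_{n+1}(x)/\Bb(x)\le\epsilon_0^{n+1}/\Bb(x_0)$. Thus $a_{n+1}\le\epsilon_1a_n+c\epsilon_0^n$, which implies $a_n\le c\epsilon^n$.\hfill$\Box$

\paragraph{Proof of Lemma \ref{L-BIG}.}
The event $\{Y_0+\cdots+Y_n>b-d\}$ has probability asymptotic to $(n+1)\Bb(b)$. It contains $A_t(b)$, whose probability is asymptotic to $(n+1)\Bb(b)\Pr\{Y\le t\}^n\Pr\{Y'\le t\}^{n+1}$.\hfill$\Box$

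\section{Proofs of other lemmas}\label{APP-B}

\paragraph{Proof of Lemma \ref{L-LAD}.}
The identity for $V$ is \eqref{REG}. In the first run of step 2, the pair $(Y,z)$ has law $\I(0<y<z)\,dy\,F(dz)/\E X^+$. A ladder point at $t\in(1,z]$ is listed exactly when $Y\in[t-1,t)$. This interval has length one and lies in $(0,z)$. So by \eqref{DUAL}, the expected weighted point measure of this run is the restriction of $G$ to $(1,\infty)$. The second run supplies the restriction to $(0,1]$. Hence $\E[\gamma f(\zeta)]=\int f\,dG$, and the identity for $J$ follows.

The descending ladder points form a renewal process whose gaps are not almost surely zero. So their number in an interval of length one has a second moment bounded uniformly in $z$ and in the interval. Therefore $\E[\gamma^2\mid Y]\le c_0$, where $c_0$ does not depend on $h$ or $m$.

Let $\chi_1$ be the number of visits to $[0,h]$ in one cycle. From anywhere in $[0,h]$, the cycle ends within a fixed number of steps with probability bounded below. So $\chi_1$ has a geometrically bounded tail. It follows that $\E\chi^2<\infty$ and $\E[\omega^2\mid Y]\le c_0\E\chi^2$.

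For $0\le f\le1$, independence of the $m$ cycles gives
\[
\E[\chi^2f(v)]\le V([0,h])\int f\,dV+\frac{\E\chi_1^2}m\le\frac{\E f(M)}{q^2}+\frac{\E\chi_1^2}m .
\]
Since $\zeta\le Y+1$, we obtain
\[
\E\omega^2\le c_0\,\E[\chi^2\Bb(h-1-v)]\le c_0\left(\frac{\E\Bb(h-1-M)}{q^2}+\frac{\E\chi_1^2}m\right).
\]
This is less than $\epsilon$ if we first take $h$ large and then take $m$ large.

Step 1 has expected cost at most $cm\E\tau$. The walk descends by one unit in finite expected time, so it descends by $t$ in expected time at most $c(1+t)$. Since $\E[z-Y\mid Y]=e(Y)$ in the first run and $\E z^+<\infty$ in the second, the cost bound follows.\hfill$\Box$

\paragraph{Proof of Lemma \ref{L-FAM}.}
Let $f_\theta=-\beta_\theta'$ and $f_0=-\beta_0'$. Fix $k$, and write $b=b_k$, $K=K_k$ and $\phi=p_kb^{-4}$. Our choices ensure that
\[
k\le y_k^2\le\min(K^2,b),\qquad \log b\le4K,\qquad b_{k+1}\ge8b .
\]
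For $b_{k-1}\le x\le2b$, the terms of $\beta_0(x)$ with index below $k$ vanish, and those with index above $k$ sum to a quantity of order $p_{k+1}x^{-2}$. Direct differentiation then gives
\begin{align}
\beta_0(x)&\asymp p_kx^{-2},& f_0(x)&\asymp p_kx^{-3},&& b_{k-1}\le x\le b/2,\label{E1}\\
\beta_0(x)&\asymp\phi\,(d^2+y_k^2),& f_0(x)&\lesssim\phi\,(d+1),&& b/4\le x\le2b,\label{E2}
\end{align}
where $d=(b-x)^+$. We have $\beta_\theta=\beta_0$ on $[b_{k-1},b/2]$. Using monotonicity on $[b/2,b]$, and the same bounds for larger $k$, we get
\begin{equation}\label{E3}
\beta_\theta(y)\lesssim p_k\,y^{-2}\qquad\text{for all }y\ge b_{k-1}.
\end{equation}
In particular $\int_0^\infty\beta_\theta\lesssim1$, so $F_\theta$ has finite variance.

(a) The integer $b$ lies in no modified interval, so $\Bb(b)=\beta_0(b)\asymp p_ky_k^2b^{-4}$. As $1/K\le p_ky_k^2\le b$, we get $\Lambda(b)\asymp\log b\asymp m_k\log m_k$ for large $k$. This gives the stated order of $\Lambda(b)/\log\Lambda(b)$.

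Since $\beta_\theta(x+1)\le\Bb(x)\le\beta_\theta(x-1)$ for $x\ge1$, it remains to show that $\beta_\theta$ is a subexponential tail. If two variables sum to more than $x$, one of them exceeds $x/2$. So the sum of two independent variables with tail $\beta_\theta$ exceeds $x$ with probability at most $2\beta_\theta(x)+2\Phi(x)$, where
\[
\Phi(x)=\int_0^{x/2}f_\theta(x-y)\,\beta_\theta(y)\,dy .
\]
The same probability is at least $2\beta_\theta(x)-\beta_\theta(x)^2$. It therefore suffices to show that $\Phi(x)=o(\beta_0(x))$.

For $2b_{k-1}\le x\le b/2$, \eqref{E1} gives $\Phi(x)\lesssim\beta_0(x)/x$. Now let $b/2\le x\le2b$ and $d=(b-x)^+$. By \eqref{E2} and \eqref{E3}, the part of the integral where $x-y$ is outside the modified interval is
\[
\lesssim\phi\int_0^b(d+y+1)\beta_\theta(y)\,dy\lesssim\phi\,(d+b_{k-1}+p_k\log b)\lesssim\phi\,(d+p_kK).
\]
If $\theta_k\ne0$, write the modified interval as $[b-Kt,b-t]$, where $t\ge K^2$. On it, $f_\theta\le f_0(b-Kt)\lesssim\phi Kt$. If $x-y$ lies in it, then $y\ge t-d$. There are two cases.
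\begin{itemize}
\item If $d\ge t/2$, this part of the integral is $\lesssim\phi Kt\lesssim\phi d^2/K$.
\item If $d<t/2$, then by \eqref{E3} it is $\lesssim\phi Kt\int_{t/2}^\infty\beta_\theta\lesssim\phi\,p_kK$.
\end{itemize}
Since $p_kK=y_k^2/k$, we conclude from \eqref{E2} that
\[
\frac{\Phi(x)}{\beta_0(x)}\lesssim\frac{d+d^2/K+y_k^2/k}{d^2+y_k^2}\le\frac1{y_k}+\frac1K+\frac1k .
\]
This tends to zero as $k\to\infty$, which proves (a).

(b) Under $F_\theta$, the gaps between descending ladder points are $0$ or $1$, each with probability $1/2$. So \eqref{DUAL} gives $G(\{i\})=2\Pr\{X\ge i\}$ for $i\ge1$. Thus $G$ has mass $1/2$, and
\[
u_\theta(b)=\sum_{n\ge1}2^{-n-1}\Pr\{U_1+\cdots+U_n>b\},
\]
where the $U_i$ are i.i.d.\ positive integers with $\Pr\{U_1>i\}=\beta_\theta(i)$.

Since $\beta_{\theta'}\ge\beta_\theta$, no term decreases when $\theta$ is replaced by $\theta'$. Keep only the term $n=2$, and change the law of only one summand. Writing $I_{k,\theta'_k}=[b-Kt,b-t]$, we get
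\[
u_{\theta'}(b)-u_\theta(b)\ge\tfrac18\,\Pr\{2t<U_1\le3t\}\min_{2t\le y\le3t}(\beta_{\theta'}-\beta_0)(b-y).
\]
By \eqref{E1}, the probability is $\gtrsim p_kt^{-2}$. For $2t\le y\le3t$, the definition of the chord and \eqref{E2} give
\[
\beta_{\theta'}(b-y)\ge K^{-1}\beta_0(b-Kt)\gtrsim\phi Kt^2,\qquad \beta_0(b-y)\lesssim\phi t^2 .
\]
For large $k$ the minimum is therefore $\gtrsim\phi Kt^2$. Hence
\[
u_{\theta'}(b)-u_\theta(b)\gtrsim\phi\,p_kK=\phi\,y_k^2/k\asymp\beta_0(b)/k .
\]
This proves (b).\hfill$\Box$

\end{document}
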